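\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem*{question}{Question}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\KK}{\mathcal K}

\begin{document}

\title[Nilpotent point stabilizers]
{Sharply 2-transitive groups with nilpotent point stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A sharply $2$-transitive group is said to \emph{split} if it has a regular
abelian normal subgroup, as the affine group of a field does. The finite ones
split \cite{Za}, and for a long time the same was expected in general. The
subject divides according to the behavior of the involutions. If they have no
fixed points, the group has \emph{characteristic} two. Otherwise all products
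of two distinct involutions have the same order, either an odd prime $p$ or
infinity, and the characteristic is $p$ or $0$ accordingly. Nonsplit groups
are now known in characteristic two \cite{RST}, in characteristic zero
\cite{RT}, and in large odd characteristic \cite{AAT}.

One would like to know which conditions on a point stabilizer force splitting.
Nilpotence is of particular interest, since it says exactly that the
associated $BN$-pair of rank one is a split $BN$-pair. The following is listed
as open in Tent's recent survey \cite[Remark 4.6]{Te}.

\begin{question}
Does a sharply $2$-transitive group with nilpotent point stabilizers split?
\end{question}

We do not settle this in full. Outside characteristic two we settle it for all
periodic stabilizers and for all stabilizers of finite Pr\"ufer rank, and
somewhat more generally.

\begin{theorem}\label{main}
Let $G$ be a sharply $2$-transitive group of characteristic other than two,
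with nilpotent point stabilizer $B$. Then $G$ splits under any one of the
following hypotheses.
\begin{enumerate}
\item $B/Z(B)$ is periodic.
\item The commutator subgroup $B'$ has finite torsion-free rank, and contains
an infinite elementary abelian $r$-subgroup for at most finitely many
primes $r$.
\item The characteristic is a prime congruent to $1$ modulo $4$.
\end{enumerate}
\end{theorem}

The analysis also yields finiteness results.

\begin{theorem}\label{application}
Let $G$ be a sharply $2$-transitive group of characteristic other than two,
with nilpotent point stabilizer $B$.
\begin{enumerate}
\item If $B$ is periodic, then $G$ is locally finite.
\item If $B$ is finitely generated, or of finite exponent, then $G$ is finite.
\end{enumerate}
\end{theorem}

Splitting was known for abelian stabilizers \cite{KKP,Maz}, and for
stabilizers with finite conjugacy classes \cite{Ke}. Wagner \cite{Wa} proved
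it for virtually abelian stabilizers in characteristic zero. For groups of
finite Morley rank the Question has a positive answer
\cite[Theorem 11.73]{BN}. The periodic case of the Question is also a case of
Mazurov's Problem 12.48(a) in \cite{Kou}. Here earlier results concern the
primes two and three: Suchkov \cite{Su} treated $2$-groups, Mayr \cite{May}
exponents three and six, and Jabara \cite{Ja} nilpotent $\{2,3\}$-groups
without elements of order nine. Clause (3) of Theorem \ref{main} is the one
closest to existing work. Sozutov, Durakov, and Bugaeva \cite{SDB} showed that
in odd characteristic $G$ splits if some subgroup of order greater than two of
a line stabilizer is normal in $B$, and they applied this in characteristics
congruent to $1$ modulo $16$.

Our method resembles a computation in the work of Burdges, Cherlin, and Jaligot on strongly
embedded subgroups in groups of finite Morley rank \cite[\S4]{BCJ}. In their
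configuration a generic coset of a certain subgroup contains exactly one
involution. They take an equation, such as one saying that a product $cb$ is
an involution, conjugate it by an element $\sigma$ centralizing one of the
factors, and divide the two equations. This produces a strongly real element
$b^{-1}b^\sigma$ in a place where there is no room for one.

In our setting $B$ is strongly embedded and every coset of $B$ contains
exactly one involution, and a similar device works without any notion of rank. We
use it twice. In \S\ref{sec:triangles} it is applied to the relation given by
a triangle, and shows that in a nonsplit group there are three elements of $B$
whose centralizer in a line stabilizer has order two. In \S\ref{sec:field} it
is applied to a conjugate of a central element of $B$, and shows that the line
stabilizer contains the multiplicative group of an infinite field $F$. After
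one more splitting criterion in \S\ref{sec:finiteclass}, we compare these two
facts in \S\ref{sec:conclusion}. There are two cases, according as $F$ is
locally finite or not.

The Question remains open in characteristic two, where the line geometry used
below is unavailable. In characteristic zero, and in characteristics
$p\equiv3\pmod 4$ with $p>3$, it remains open for stabilizers satisfying
neither (1) nor (2). In characteristic three all sharply $2$-transitive groups
split \cite{Ke}.

\section{Preliminaries}

Groups act on the right. We write $x^g=g^{-1}xg$, $[x,y]=x^{-1}x^y$, and
$X^\#=X\setminus\{1\}$.

\subsection{Theorem \ref{application}}

Suppose that $B$ is periodic. By Fact \ref{basics} (3) below the
characteristic is an odd prime $p$. By Theorem \ref{main} and Fact
\ref{neumann}, $G$ is an extension of an elementary abelian $p$-group by $B$.
Periodic nilpotent groups are locally finite, so $G$ is locally finite.

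If $G$ is infinite, then by Proposition \ref{field} the group $B$ contains the
multiplicative group of an infinite field. By Fact \ref{fields} such a group
is neither finitely generated nor of finite exponent. Since subgroups of
finitely generated nilpotent groups are finitely generated, the second clause
follows.

\subsection{The context of Theorem \ref{main}}

From now on $G$ is sharply $2$-transitive of characteristic other than two,
and $I$ is its set of involutions. A \emph{translation} is a product of two
distinct involutions.

\begin{fact}[{\cite{Ke}; see \cite[\S4.1]{Te} and \cite[\S2]{Wa}}]
\label{basics}
\leavevmode
\begin{enumerate}
\item Each involution fixes exactly one point, and each point is fixed by
exactly one involution.
\item The translations form a conjugacy class. Their order is $p$ in
characteristic $p$, and is infinite in characteristic zero.
\item In characteristic zero, any two distinct involutions lie in a subgroup
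isomorphic to the affine group $\mathbb Q\rtimes\mathbb Q^\times$.
\end{enumerate}
\end{fact}

We identify the points with the involutions, so that $G$ acts on $I$ by
conjugation. The stabilizer of $i\in I$ is $C(i)$, and $i$ is its only
involution.

Two distinct points are interchanged by a unique element of $G$, which is an
involution. Thus each coset of $C(i)$ contains exactly one involution. It
follows that translations fix no point. An element commuting with a
translation $x$ and fixing a point $a$ also fixes $a^x$, and is therefore
trivial. If $g\ne1$ fixes $a$, then $C(g)$ fixes $a$.

\begin{fact}[{B.~H.~Neumann; see \cite[Theorem 4.11]{Te}}]\label{neumann}
Let $i\in I$. Then $G$ splits if and only if $iI$ is a subgroup. In that case
$iI$ is the regular abelian normal subgroup.
\end{fact}

In odd characteristic the centralizers of translations give rise to a geometry
of lines. This is well known \cite{Ke}, \cite[Lemma 5.6]{Te}, and we include
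the short proof.

\begin{lemma}\label{lines}
Suppose that the characteristic is an odd prime $p$. Let $t$ be a translation,
$A=C(t)$, and $i$ an involution inverting $t$.
\begin{enumerate}
\item $A$ is an elementary abelian $p$-group inverted by $i$. Each $x\in A^\#$
is a translation, and $C(x)=A$.
\item The set of involutions inverting $t$ is $L=iA$, and $A$ acts regularly
on $L$.
\item $N(A)=A\rtimes H$ with $H=N(A)\cap C(i)$, and $H$ acts regularly on
$A^\#$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in A$. Then $ii^h\in A$ has order dividing $p$. The element
$y=(ii^h)^{(p+1)/2}$ of $A$ is inverted by $i$, and $i^y=iy^2=i^h$. So
$hy^{-1}$ fixes $i$ and commutes with $t$, whence $h=y$. Thus $i$ inverts $A$,
and $A$ is abelian. Any $x\in A^\#$ is the translation $i\cdot ix$, so $C(x)$
is also abelian, and $C(x)=A$. This proves (1), and (2) follows since
$i^x=ix^2$ for $x\in A$.

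The group $N(A)$ permutes $L$, so $N(A)=A\rtimes H$ by (2). Now $C(i)$ acts
regularly on $(iI)^\#$, and by (1) an element taking one member of $A^\#$ to
another normalizes $A$. This gives (3).
\end{proof}

\begin{notation}\label{setup}
\leavevmode
\begin{enumerate}
\item Fix distinct involutions $i,w$. Set $B=C(i)$ and $t=iw$.
\item In odd characteristic, $A$, $L$, and $H$ are as in Lemma \ref{lines}.
\item In characteristic zero, choose a copy of
$\mathbb Q\rtimes\mathbb Q^\times$ containing $i$ and $w$. Let
$A\cong\mathbb Q$ be its translation subgroup, and let
$H\cong\mathbb Q^\times$ be the centralizer of $i$ in it.
\item For $x\in A$ and $h\in H$, write $x^{1\pm h}=x(x^h)^{\pm1}$.
\end{enumerate}
\end{notation}

In either case $A$ is an abelian group containing $t$ and inverted by $i$, and
$i\in H\le B$, with $H$ regular on $A^\#$. We call $H$ the \emph{line
stabilizer}. For $x\in A$ and $h\in H$ we have
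$$h^x=h\,x^{1-h}.\leqno(*)$$
If $x\ne1$, then $x^{1-h}\ne1$ for $h\ne1$, and $x^{1+h}=x^{1-ih}\ne1$ for
$h\ne i$.

\section{Background material}

\subsection{Nilpotent groups}

We write $\gamma_k(N)$ and $Z_k(N)$ for the terms of the lower and upper
central series. The \emph{torsion-free rank} $r_0(N)$ of a nilpotent group is
the sum of the dimensions of $V\otimes\mathbb Q$, as $V$ runs over the factors
of a finite series with abelian factors. It does not depend on the series.

\begin{fact}[{see \cite[\S5.2 and 10.1.4]{Ro}}]\label{nilpotent}
Let $N$ be nilpotent of class $k$.
\begin{enumerate}
\item If $Z(N)$ has exponent dividing $n$, or if $N$ is generated by elements
of order dividing $n$, then $N$ has exponent dividing $n^k$.
\item A maximal abelian normal subgroup of $N$ is its own centralizer.
\item If $N/Z(N)$ is periodic, then so is $N'$.
\end{enumerate}
\end{fact}

The last point is Schur's theorem, applied to finitely generated subgroups.

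\begin{lemma}\label{infinite}
Let $N$ be an infinite nilpotent group.
\begin{enumerate}
\item Every element of $N$ has infinite centralizer.
\item If $N$ has finite exponent, it contains an infinite elementary abelian
subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $k$ minimal with $Z_k(N)$ infinite. For $e\in N$, the map $z\mapsto[e,z]$
sends $Z_k(N)$ into the finite group $Z_{k-1}(N)$. So the centralizer of $e$
in $Z_k(N)$ has finite index, which proves (1).

By Fact \ref{nilpotent} (2), a maximal abelian normal subgroup of $N$ is
infinite. An abelian group of finite exponent is a direct sum of cyclic
groups, and (2) follows.
\end{proof}

\begin{lemma}\label{commutation}
Let $N$ be nilpotent.
\begin{enumerate}
\item If $S\le N$, and $X\subseteq N$ is finite and nonempty, then
$$r_0(S)\le r_0(C_S(X))+|X|\,r_0(N').$$
\item If $s^r=1$ and $b^n\in Z(N)$, with $r$ and $n$ coprime, then $[s,b]=1$.
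\end{enumerate}
\end{lemma}

\begin{proof}
For $k\ge2$ let $S_k$ be the subgroup of those $s\in S$ which centralize $X$
modulo $\gamma_k(N)$. Then $S_2=S$, and $S_k=C_S(X)$ for large $k$. The map
$s\mapsto([s,b])_{b\in X}$ induces a homomorphism from $S_k$ to
$(\gamma_k(N)/\gamma_{k+1}(N))^X$ with kernel $S_{k+1}$. Summing the ranks
gives (1).

For (2), suppose $[s,b]\in\gamma_k(N)$. Modulo $\gamma_{k+1}(N)$ this
commutator is central, so $[s,b]^r\equiv[s^r,b]=1$ and
$[s,b]^n\equiv[s,b^n]=1$. Hence $[s,b]\in\gamma_{k+1}(N)$, and we conclude by
induction.
\end{proof}

\subsection{Fields}

\begin{fact}\label{fields}
Let $F$ be an infinite field.
\begin{enumerate}
\item If $F$ is not locally finite, then $r_0(F^\times)$ is infinite.
\item If $F$ is locally finite, then $F^\times$ has elements of infinitely
many prime orders.
\end{enumerate}
\end{fact}

In the first case $F$ contains $\mathbb Q$ or a rational function field over
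$\mathbb F_p$, and unique factorization applies. In the second, $F$ contains
$\mathbb F_{p^n}$ for infinitely many $n$, and by Zsigmondy's theorem, for
each $n>6$ there is a prime modulo which $p$ has order $n$.

\section{Triangles}\label{sec:triangles}

This section makes no assumption on the structure of $B$.

\subsection{The angles of a triangle}

\begin{notation}
Let $a_1,a_2,a_3$ be distinct points, and set $j=i^w=it^2$. For $k\ne l$ let
$e_{kl}$ be the element of $G$ taking $(i,j)$ to $(a_k,a_l)$. The
\emph{angles} of the triangle are the elements
$$e_{12}e_{13}^{-1},\qquad e_{23}e_{21}^{-1},\qquad e_{31}e_{32}^{-1}$$
of $B$.
\end{notation}

Since $w$ interchanges $i$ and $j$, we have $e_{lk}=we_{kl}$. Both $a_k$ and
$a_l$ invert $A^{e_{kl}}$, and $a_ka_l=(t^2)^{e_{kl}}$.

\begin{lemma}\label{flat}
If some $s\in H\setminus\gen{i}$ centralizes the three angles, then there is a
translation inverted by $a_1$, $a_2$, and $a_3$.
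\end{lemma}

\begin{proof}
By hypothesis the element $s_k=s^{e_{kl}}$ does not depend on $l$. As $w=it$
and $s$ commutes with $i$, formula $(*)$ gives $s^{-1}s^w=t^{1-s}$. Hence
$$x_{kl}:=s_k^{-1}s_l=(t^{1-s})^{e_{kl}}.$$
The elements $m=a_1x_{12}$ and $m'=a_1x_{13}$ are involutions, and
$$mm'=x_{12}^{-1}x_{13}=x_{23}.$$
So $m$ inverts $x_{23}$. The involution $a_2$ inverts $x_{23}$ as well, and
therefore $x_{23}$ commutes with
$$ma_2=x_{12}^{-1}a_1a_2=(t^{1+s})^{e_{12}}.$$
The same reasoning applies with $is$ in place of $s$. Thus
$$[(t^{1+s})^{e_{12}},(t^{1-s})^{e_{23}}]=1,\qquad
[(t^{1-s})^{e_{12}},(t^{1+s})^{e_{23}}]=1.$$

Both $t^{1+s}$ and $t^{1-s}$ are nontrivial. In odd characteristic let $z$ be
any nontrivial element of $A^{e_{23}}$. In characteristic zero, where
$A\cong\mathbb Q$, let $z$ be a nontrivial common power of the two elements
$(t^{1\pm s})^{e_{23}}$. In either case $z$ is a translation commuting with
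both elements $(t^{1\pm s})^{e_{12}}$; in odd characteristic this uses Lemma
\ref{lines} (1). So $z$ commutes with their product, which is $a_1a_2$. As
$a_2$ and $a_3$ invert $z$, so does $a_1$.
\end{proof}

\subsection{A splitting criterion}

\begin{proposition}\label{three}
If $G$ does not split, there is a nonempty set $X\subseteq B$ with $|X|\le3$
and $C_H(X)=\gen{i}$.
\end{proposition}

\begin{proof}
Suppose there is no such set. By Lemma \ref{flat}, any three distinct
involutions invert a common translation. We claim that $uv\in iI$ for all
$u,v\in I$.

We may assume $u\ne v$. Let $b=i^u$ and $c=b^v$. Then $c\ne i$, since $uv$
fixes no point. If $b=i$ then $u=i$. If $c=b$ then $v=b=uiu$, and $uv=iu$. So
we may assume that $i,b,c$ are distinct. Let $u'$ be the involution
interchanging $c$ and $i$. Then $u,v,u'$ are distinct, and hence invert a
translation $z$. The element $h=uvu'$ fixes $i$ and inverts $z$. So $h\ne1$,
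while $h^2$ fixes $i$ and commutes with $z$. Thus $h$ is an involution of $B$,
that is, $h=i$. Therefore $uv=iu'$, as claimed.

Now $(iu)^{-1}(iv)=uv\in iI$ for all $u,v\in I$. So $iI$ is a subgroup, and
$G$ splits by Fact \ref{neumann}.
\end{proof}

\section{An infinite field}\label{sec:field}

In this section and the next we assume that
$$\hbox{$B$ is infinite and nilpotent.}\leqno(\dag)$$
Proposition \ref{three} is of use only if $H$ is large. In odd characteristic
this is not automatic, as there are infinite sharply $2$-transitive groups
whose lines are finite \cite{AAT}.

\subsection{The size of a line}

\begin{lemma}\label{center}
$Z(B)\ne\gen{i}$.
\end{lemma}

\begin{proof}
Otherwise $B$ is a $2$-group of finite exponent, by Fact \ref{nilpotent} (1).
Since it has only one involution, this contradicts Lemma \ref{infinite} (2).
\end{proof}

The computation in the next proof resembles the one used in \cite[\S4]{BCJ} to show
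that two generic sets are disjoint. Here it produces involutions inverting a
fixed translation. It may also be read as a form of Hjelmslev's midpoint
theorem in plane geometry \cite{Ba}.

\begin{lemma}\label{longlines}
In odd characteristic, the line $L$ is infinite.
\end{lemma}

\begin{proof}
Take $c\in Z(B)\setminus\gen{i}$. As $c$ is central in $B$, each point $a$ is
fixed by exactly one conjugate $c_a$ of $c$, and $(c_a)^g=c_{a^g}$ for
$g\in G$.

Fix a point $a\ne i$. The coset $Bc_a$ contains an involution $v$, so
$$c_a=ev\qquad\hbox{with $e\in B$.}$$
We have $v\ne i$, since $c_a\notin B$. We also have $v\ne a$: otherwise $e$
would fix both $i$ and $a$, and $c_a=v$ would be an involution.

Let $q\in C_B(e)^\#$. Conjugating by $q$ gives $c_{a^q}=ev^q$, and hence
$$c_a^{-1}c_{a^q}=vv^q.$$
Here $a^q\ne a$ and $v^q\ne v$. Let $h_q$ be the element of $G$ taking
$(a,a^q)$ to $(a,i)$. Conjugating by $h_q$, we find that
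$$x=c_a^{-1}c_i$$
is a translation inverted by $v^{h_q}$. Note that $x$ does not depend on $q$.

The map $q\mapsto v^{h_q}$ is injective. Indeed, $h_q$ fixes $a$ and $v\ne a$,
so $v^{h_q}$ determines $h_q$. This determines $a^q=i^{h_q^{-1}}$, and hence
$q$. By Lemma \ref{infinite} (1) the group $C_B(e)$ is infinite, so infinitely
many involutions invert $x$. As $x$ is conjugate to $t$, the line $L$ is
infinite.
\end{proof}

\subsection{The line stabilizer}

\begin{proposition}\label{field}
There is an infinite field $F$, of the same characteristic as $G$, such that
$F^\times$ is isomorphic to a subgroup of $H$.
\end{proposition}

\begin{proof}
In characteristic zero take $F=\mathbb Q$. Suppose the characteristic is $p$.
By Lemmas \ref{lines} and \ref{longlines}, the groups $A$ and $H$ are
infinite.

We first show that $Z(H)$ is infinite. A finite abelian subgroup $E$ of $H$
acts freely on $A^\#$. It therefore acts faithfully on a simple
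$\mathbb F_pE$-submodule of $A$, and is cyclic. So by Lemma \ref{infinite} (2)
the group $H$ does not have finite exponent, and by Fact \ref{nilpotent} (1)
neither does $Z(H)$.

Since $H$ is transitive on $A^\#$, the endomorphisms of $A$ commuting with $H$
form a division ring. Let $F$ be its center. This is a field of characteristic
$p$ containing a copy of $Z(H)$, so it is infinite. For $f\in F^\times$ let
$h_f$ be the element of $H$ with $t^{h_f}=t^f$. Then
$$t^{ff'}=(t^{h_f})^{f'}=(t^{f'})^{h_f}=t^{h_{f'}h_f}.$$
As $F$ is commutative, $f\mapsto h_f$ is a homomorphism. If $h_f=1$, then
$f-1$ annihilates $t$, and $f=1$.
\end{proof}

\section{Elements with finitely many conjugates}\label{sec:finiteclass}

We keep the hypothesis $(\dag)$, and assume that the characteristic is odd.
Our aim is a version of the criterion of \cite{SDB} in which normality is
replaced by finiteness of a conjugacy class. As in the arguments of Kerby and
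Wagner \cite{Ke,Wa}, we apply the pigeonhole principle along a line.

Suppose that $c\in B^\#$ has finitely many conjugates in $B$. Since
$c^G\cap B=c^B$, each point is fixed by only finitely many elements of $c^G$.
By $2$-transitivity, $G$ then has finitely many orbits on the pairs of
elements of $c^G$ whose fixed points are distinct.

\begin{lemma}\label{coset}
Let $c\in B^\#$ have finitely many conjugates in $B$, and let $g\in G$. If
$c^G\cap gA$ is infinite, then $g\in N(A)$.
\end{lemma}

\begin{proof}
Let $Y=c^G\cap gA$, and consider the group
$$M=\{h\in N(A):(gA)^h=gA\}.$$
Distinct elements of $Y$ differ by a translation, so their fixed points are
distinct.

Let $g_1\in Y$. Since $Y$ is infinite, there are distinct
$g_2,g_3\in Y\setminus\{g_1\}$ and $h\in G$ with
$$(g_1,g_2)^h=(g_1,g_3).$$
Then $h\ne1$, and $h$ conjugates $g_1^{-1}g_2$ to $g_1^{-1}g_3$. Both of these
lie in $A^\#$, so $h\in N(A)$ by Lemma \ref{lines} (1). As $h$ centralizes
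$g_1$, it lies in $M$ and fixes the fixed point of $g_1$.

Thus infinitely many points are fixed by nontrivial elements of $M$. The
center of $M$ fixes all of these points, and is therefore trivial. So $M$ is
not nilpotent. But $N(A)/A\cong H$ is nilpotent, and hence there is a
nontrivial $y\in M\cap A$. Now
$$(y^g)^{-1}y=g^{-1}g^y\in A.$$
So $y^g\in A$, and $A^g=C(y^g)=A$.
\end{proof}

\begin{proposition}\label{finiteclass}
Suppose that $H$ contains an element $s$ of finite order greater than two with
finitely many conjugates in $B$. Then $G$ splits.
\end{proposition}

\begin{proof}
The element $c=is$ is nontrivial and also has finitely many conjugates in $B$.
Let $\KK=c^G$, and let $u_0=it^{1+s}$. This is a point different from $i$, and
by $(*)$
$$su_0=c\,t^{1-c}=c^t\in\KK.$$

By Fact \ref{neumann} it suffices to prove that $L=I$. Suppose that
$b\in I\setminus L$. For $u\in L$, conjugate the last equation by the element
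taking $(i,u_0)$ to $(b,u)$. This gives a conjugate $g$ of $s$ which fixes $b$
and satisfies $gu\in\KK$. Only finitely many conjugates of $s$ fix $b$, while
$L$ is infinite by Lemma \ref{longlines}. So for one such $g$ the coset
$gL=giA$ contains infinitely many elements of $\KK$. By Lemma \ref{coset} we
have $gi\in N(A)$, and hence $g\in N(A)$.

Write $g=hx$ with $h\in H$ and $x\in A$. Then $h$ has finite order, and
$h\ne1$ because $g$ is a nontrivial element with a fixed point. The conjugates
of $x$ under $\gen{h}$ generate a finite subgroup of $A$. On this subgroup the
endomorphism $y\mapsto y^{1-h}$ is injective, and hence surjective. So
$x=y^{1-h}$ for some $y\in A$, and $g=h^y$ by $(*)$. Then $g$ fixes the point
$i^y$ of $L$ as well as $b$, a contradiction.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{The setup}

We now prove Theorem \ref{main}. Suppose that $B$ is nilpotent and that $G$
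does not split. Then $G$ is infinite \cite{Za}, so $(\dag)$ holds. We show
that each of the hypotheses (1), (2), (3) fails.

\begin{notation}
\leavevmode
\begin{enumerate}
\item $X$ is a subset of $B$ with $1\le|X|\le3$ and $C_H(X)=\gen{i}$
(Proposition \ref{three}).
\item $S$ is a subgroup of $H$ isomorphic to $F^\times$, with $F$ an infinite
field of the same characteristic as $G$ (Proposition \ref{field}).
\end{enumerate}
\end{notation}

\begin{lemma}
Hypothesis $(3)$ fails.
\end{lemma}

\begin{proof}
Otherwise $S$ contains an element $s$ of order four. By Fact \ref{nilpotent}
(1), the normal closure of $s$ in $B$ is a $2$-group of finite exponent. It
has a unique involution, so it is finite by Lemma \ref{infinite} (2). Then $G$
splits by Proposition \ref{finiteclass}.
\end{proof}

\subsection{Case I}

Suppose first that
$$\hbox{$F$ is not locally finite.}\leqno(\hbox{\bf Case I})$$

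\begin{lemma}
In Case I, hypotheses $(1)$ and $(2)$ fail.
\end{lemma}

\begin{proof}
The group $C_S(X)$ is finite, so Lemma \ref{commutation} (1) gives
$r_0(S)\le3r_0(B')$. By Fact \ref{fields} (1), the rank $r_0(S)$ is infinite.
Hence $r_0(B')$ is infinite, and (2) fails. In particular $B'$ is not
periodic, so (1) fails by Fact \ref{nilpotent} (3).
\end{proof}

\subsection{Case II}

The remaining possibility is that
$$\hbox{$F$ is locally finite.}\leqno(\hbox{\bf Case II})$$
Then the characteristic is odd. By Fact \ref{fields} (2), the group $S$
contains elements of infinitely many prime orders.

\begin{lemma}
In Case II, hypotheses $(1)$ and $(2)$ fail.
\end{lemma}

\begin{proof}
Assume (1). Choose $n\ge1$ with $b^n\in Z(B)$ for all $b\in X$, and take
$s\in S$ of odd prime order not dividing $n$. By Lemma \ref{commutation} (2)
we have $s\in C_H(X)=\gen{i}$, which is impossible.

Assume (2). Take $s\in S$ of odd prime order $r$, where $B'$ contains no
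infinite elementary abelian $r$-subgroup. The normal closure $D$ of $s$ in $B$
is an $r$-group of finite exponent, by Fact \ref{nilpotent} (1). So $D\cap B'$
is finite, by Lemma \ref{infinite} (2). Since $s^B\subseteq s(D\cap B')$, the
element $s$ has finitely many conjugates in $B$. Then $G$ splits by
Proposition \ref{finiteclass}, contrary to our assumption.
\end{proof}

This proves Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{AAT}
M.~Amelio, S.~Andr\'e, and K.~Tent,
Non-split sharply 2-transitive groups of odd positive characteristic,
\emph{Int. Math. Res. Not.} (2025).

\bibitem{Ba}
F.~Bachmann,
\emph{Aufbau der Geometrie aus dem Spiegelungsbegriff},
second edition, Springer, 1973.

\bibitem{BN}
A.~Borovik and A.~Nesin,
\emph{Groups of Finite Morley Rank},
Oxford Logic Guides 26, Oxford University Press, 1994.

\bibitem{BCJ}
J.~Burdges, G.~Cherlin, and E.~Jaligot,
Minimal connected simple groups of finite Morley rank with strongly embedded
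subgroups,
\emph{J. Algebra} 314 (2007); arXiv:0711.4165.

\bibitem{Ja}
E.~Jabara,
On sharply 2-transitive groups with point stabilizer of exponent $2^n\cdot3$,
\emph{Comm. Algebra} 46 (2018).

\bibitem{KKP}
Gy.~K\'arolyi, S.~J.~Kov\'acs, and P.~P.~P\'alfy,
Doubly transitive permutation groups with abelian stabilizers,
\emph{Aequationes Math.} 39 (1990).

\bibitem{Ke}
W.~Kerby,
\emph{On Infinite Sharply Multiply Transitive Groups},
Vandenhoeck \& Ruprecht, G\"ottingen, 1974.

\bibitem{Kou}
E.~I.~Khukhro and V.~D.~Mazurov, editors,
\emph{Unsolved Problems in Group Theory: The Kourovka Notebook},
arXiv:1401.0300.

\bibitem{May}
P.~Mayr,
Sharply 2-transitive groups with point stabilizer of exponent 3 or 6,
\emph{Proc. Amer. Math. Soc.} 134 (2006).

\bibitem{Maz}
V.~D.~Mazurov,
2-transitive permutation groups,
\emph{Siberian Math. J.} 31 (1990).

\bibitem{RST}
E.~Rips, Y.~Segev, and K.~Tent,
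A sharply 2-transitive group without a non-trivial abelian normal subgroup,
\emph{J. Eur. Math. Soc.} 19 (2017), 2895--2910.

\bibitem{RT}
E.~Rips and K.~Tent,
Sharply 2-transitive groups of characteristic 0,
\emph{J. Reine Angew. Math.} 750 (2019).

\bibitem{Ro}
D.~J.~S.~Robinson,
\emph{A Course in the Theory of Groups},
second edition, Springer, 1996.

\bibitem{SDB}
A.~I.~Sozutov, E.~B.~Durakov, and E.~V.~Bugaeva,
On certain near-domains and sharply 2-transitive groups,
\emph{Trudy Inst. Mat. Mekh. UrO RAN} 20 (2014).

\bibitem{Su}
N.~M.~Suchkov,
Finiteness of some sharply doubly transitive groups,
\emph{Algebra and Logic} 40 (2001), 190--193.

\bibitem{Te}
K.~Tent,
From the Cherlin-Zilber Conjecture via sharply 2-transitive groups to the
Burnside problem,
arXiv:2606.18207.

\bibitem{Wa}
F.~O.~Wagner,
Some remarks on sharply 2-transitive groups and near-domains,
arXiv:2202.13740.

\bibitem{Za}
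H.~Zassenhaus,
\"Uber endliche Fastk\"orper,
\emph{Abh. Math. Sem. Univ. Hamburg} 11 (1935).

\end{thebibliography}

\end{document}
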